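\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\DP}{\mathcal{D}_{\mathbf{P}}}
\newcommand{\TP}{\mathcal{T}_{\mathbf{P}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title[Cyclic vectors and contractive realizations]
{Cyclic vectors, scalar denominators, and contractive realizations of
rational matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A13; 15A15, 47A48, 93B28}
\keywords{Agler norm; contractive realization; cyclic vector;
determinantal representation; stable polynomial.}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi,
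Vinnikov, and Woerdeman: if a matrix polynomial $\bP$ satisfies an Archimedean
and an approximation condition, then a rational matrix function with Agler norm
below $1$ and no singularities on the closure of $\{z\colon\|\bP(z)\|<1\}$ is
the transfer function of a contractive matrix. The original proof uses the
Oka--Weil theorem to bound the inverse of the denominator uniformly over a class
of commuting operator tuples. We show that it is enough for a scalar denominator
never to evaluate to the zero operator. The proof then needs only the
Hahn--Banach theorem, the nonemptiness of the spectrum, and linear algebra. It
also gives the accompanying theorem on determinantal representations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

A rational matrix function of one variable that is bounded by $1$ on the unit
disk has the form $D+zC(I-zA)^{-1}B$ for some contractive matrix
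$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$; see Arov
\cite{Arov}. Agler \cite{Ag} found the counterpart of this formula on the
polydisk, with Hilbert space operators in place of matrices. Ambrozie and
Timotin \cite{AT} and Ball and Bolotnikov \cite{BB} carried it over to the
following setting.

Let $\bP=\bigoplus_{i=1}^k\bP_i$ be an $\ell\times m$ matrix polynomial in
$z=(z_1,\ldots,z_d)$, with blocks of sizes $\ell_i\times m_i$, such that
$$\DP=\{z\in\CC^d\colon\|\bP(z)\|<1\}$$
is nonempty. The polydisk, the Euclidean ball, and the unit balls of
rectangular, symmetric, and skew-symmetric matrices arise from linear $\bP$. By
a \emph{commuting tuple} we mean a $d$-tuple $T$ of commuting bounded operators
on a nonzero complex Hilbert space. Those with $\|\bP(T)\|<1$ form the class
$\TP$. For $T\in\TP$, Taylor's functional calculus \cite{T} is a unital
homomorphism $f\mapsto f(T)$ that is defined on all analytic functions on $\DP$
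and sends $z_j$ to $T_j$; see \cite[Lemma 1]{AT}. Applying it entrywise, one
defines the Agler norm of an analytic matrix function $F$ by
$$\|F\|_{\mathcal A,\bP}=\sup_{T\in\TP}\|F(T)\|.$$

By \cite{AT,BB}, the functions of Agler norm at most $1$ have realizations whose
state space may be infinite-dimensional. For rational $F$ one would like to have
\begin{equation}\label{eq:real}
F(z)=D+C\bP(z)_n(I-A\bP(z)_n)^{-1}B,\qquad
\bP(z)_n=\bigoplus_{i=1}^k(\bP_i(z)\otimes I_{n_i}),
\end{equation}
with $n\in\mathbb Z_+^k$ and a contractive \emph{matrix}
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. This is possible on
the bidisk \cite{Kummert,Knese21}, and for inner functions of Agler norm $1$ on
the polydisk \cite{Knese11,BK}. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov,
and Woerdeman \cite[Theorem 3.4]{GKVVW} obtained \eqref{eq:real} for all
rational $F$ that are regular on $\overline{\DP}$ and satisfy
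$\|F\|_{\mathcal A,\bP}<1$, under the conditions (A) and (B) on $\bP$ recalled
below. Their results are applied in \cite{VW,BPWW}. For polynomials on the
polydisk, a related factorization was derived in \cite{LMP} from the
Blecher--Ruan--Sinclair theorem. We know of no second proof of the general
statement.

This paper gives a simpler proof under the same hypotheses. In \cite{GKVVW} one
writes $F=QR^{-1}$ and applies a Positivstellensatz, which requires the operator
$R(T)^*R(T)-Q(T)^*Q(T)$ to be positive definite. That is deduced from a uniform
bound on $R(T)^{-1}$. The bound in turn rests on the polynomial convexity of
$\overline{\DP}$, a universal commuting tuple, the Oka--Weil theorem, and the
continuity of Taylor's calculus \cite[Lemmas 3.1--3.3]{GKVVW}. We need neither
the bound nor any of these four tools. The tuple that comes out of a separation
argument has a cyclic vector $e$, and strict positivity matters only at $e$. If
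the denominator is a \emph{scalar} polynomial $r$, then $r(T)e=0$ forces
$r(T)=0$. So it suffices to know that $r(T)$ is not the zero operator, and this
follows because its spectrum is nonempty.

That reduction is the new step. The other two steps are known arguments, also
used in \cite{GKVVW}, and we prove them in full. The first is the construction
of a commuting tuple from a separating functional, as in Agler \cite{Ag},
Putinar \cite{P}, and Helton and Putinar \cite{HP}; see Hartz and Wang \cite{HW}
for a recent treatment of the Agler norm on the polydisk through cyclic tuples.
We carry it out for a single cone, without the matrix systems of quadratic
modules of \cite{GKVVW}. The second is the lurking isometry argument
\cite{Ag,BT}. Applied to coefficients instead of values, it reduces to the
matrix case of Douglas's lemma \cite{D}.

Section \ref{sec:Pos} contains the separation argument, and Section
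\ref{sec:Real} the realization theorem. In Section \ref{sec:Det} we recover the
determinantal representations of \cite[Theorem 4.1]{GKVVW}.

\section{Positivity on Cyclic Vectors}\label{sec:Pos}

For a matrix polynomial $G$ with $\beta$ columns, let $|G|^2$ denote the
$\beta\times\beta$ matrix function $z\mapsto G(z)^*G(z)$ on $\CC^d$. It is the
sum of $|g|^2$ over the rows $g$ of $G$. Let $\cE_\beta$ be the real linear span
of all such functions, and let $\cC_\beta\subseteq\cE_\beta$ be the convex cone
of finite sums of the functions
$$|g|^2\quad(g\in\CC^{1\times\beta}[z]),\qquad
|h|^2-|\bP h|^2\quad(h\in\CC^{m\times\beta}[z]).$$
Elements of $\cC_\beta$ are positive semidefinite at each point of $\DP$. We
write $X\preceq Y$ if $Y-X\in\cC_\beta$. From now on we assume the Archimedean
condition
\begin{itemize}
\item[(A)] there is $c>0$ such that $c^2-|z_j|^2\in\cC_1$ for $j=1,\ldots,d$.
\end{itemize}
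This is the condition of \cite{GKVVW}, which is stated there with the generators
$I-\bP_i^*(w)\bP_i(z)$. To pass to (A), put $w=\bar z$ and pad columns of height
$m_i$ with zeros to height $m$.

If $h$ is a column and $g$ is a row, then $|h|^2|g|^2=|hg|^2$. Multiplying (A)
by $|g|^2$ therefore gives
\begin{equation}\label{eq:shift}
|z_jg|^2\preceq c^2|g|^2,\qquad g\in\CC^{1\times\beta}[z].
\end{equation}
The following consequence is standard; cf.\ \cite[Lemma 6.3]{PS} and
\cite[Lemma 2.2]{GKVVW}.

\begin{lem}\label{lem:unit}
For each $X\in\cE_\beta$ there is $t\in\mathbb R$ with $X\preceq tI$.
\end{lem}

\begin{proof}
Consider the rows $g$ such that $|g|^2\preceq tI$ for some $t$. They include the
rows of $I$. They form a vector space, since
$2|g|^2+2|g'|^2-|g+g'|^2=|g-g'|^2$. By \eqref{eq:shift} this space is invariant
under multiplication by each $z_j$, so it is all of $\CC^{1\times\beta}[z]$. Now
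write $X$ as a sum of terms $\pm|g|^2$ and drop the negative ones.
\end{proof}

Let $T$ be a commuting tuple on $\cH$. We call
$e=(e_1,\ldots,e_\beta)\in\cH^\beta$ \emph{cyclic} for $T$ if the vectors
$q(T)e_s$, with $q\in\CC[z]$ and $1\le s\le\beta$, span a dense subspace of
$\cH$. The next statement is a variant of \cite[Theorem 2.3]{GKVVW} in which
only such vectors are tested.

\begin{thm}\label{thm:pos}
Assume {\rm(A)}. Let $Q$ and $R$ be matrix polynomials with $\beta$ columns such
that $\|Q(T)e\|<\|R(T)e\|$ whenever $T$ is a commuting tuple, $\|\bP(T)\|\le1$,
and $e$ is cyclic for $T$. Then $|Q|^2+\epsilon^2I\preceq|R|^2$ for some
$\epsilon>0$.
\end{thm}

\begin{proof}
For $X\in\cE_\beta$ put $\tau(X)=\inf\{t\in\mathbb R\colon X\preceq tI\}$. Lemma
\ref{lem:unit} gives $\tau(X)<\infty$, and evaluation at a point of $\DP$ gives
$\tau(X)>-\infty$. As $\cC_\beta$ is a convex cone, $\tau$ is sublinear. Let
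$X_0=|Q|^2-|R|^2$. We have to show that $\tau(X_0)<0$.

By the Hahn--Banach theorem there is a linear functional $L\le\tau$ on
$\cE_\beta$ with $L(X_0)=\tau(X_0)$. Since $\tau(-X)\le0$ for $X\in\cC_\beta$
and $\tau(-I)\le-1$, we have $L\ge0$ on $\cC_\beta$ and $L(I)\ge1$. Extend $L$
complex linearly to $\cE_\beta+i\cE_\beta$. By polarization this space contains
$g'(z)^*g(z)$ for all rows $g,g'$, so
$$\langle g,g'\rangle=L\big(g'(z)^*g(z)\big)$$
is a semi-inner product on $\CC^{1\times\beta}[z]$. Factor out the null vectors
and complete. The resulting Hilbert space $\cH$ is nonzero because $L(I)\ge1$.
By \eqref{eq:shift}, multiplication by $z_j$ induces an operator $T_j$ on $\cH$
of norm at most $c$, and these operators commute.

Let $e_s\in\cH$ be the class of the $s$th row of $I$. For any matrix polynomial
$G$ with $\beta$ columns, the components of $G(T)e$ are the classes of the rows
of $G$. Hence $e$ is cyclic and
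$$\|G(T)e\|^2=L(|G|^2).$$
The vectors $h(T)e$, $h\in\CC^{m\times\beta}[z]$, are dense in $\cH^m$, and
$$\|h(T)e\|^2-\|\bP(T)h(T)e\|^2=L(|h|^2-|\bP h|^2)\ge0.$$
Thus $\|\bP(T)\|\le1$, and the hypothesis yields
$\tau(X_0)=L(X_0)=\|Q(T)e\|^2-\|R(T)e\|^2<0$.
\end{proof}

\section{Realizations of Rational Matrix Functions}\label{sec:Real}

In addition to (A), we now assume the approximation condition of \cite{GKVVW}:
\begin{itemize}
\item[(B)] each commuting tuple $T$ with $\|\bP(T)\|\le1$ can be approximated in
norm by tuples from $\TP$.
\end{itemize}
Throughout this section $Q$ is an $\alpha\times\beta$ matrix polynomial and $r$
is a scalar polynomial without zeros on $\overline{\DP}$. The operator $r(T)$
acts on $\cH^\beta$ componentwise. Our first lemma takes the place of
\cite[Lemmas 3.1--3.3]{GKVVW}.

\begin{lem}\label{lem:strict}
Suppose that $\rho=\|Q/r\|_{\mathcal A,\bP}<1$. If $T$ is a commuting tuple with
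$\|\bP(T)\|\le1$ and $e$ is cyclic for $T$, then $\|Q(T)e\|<\|r(T)e\|$.
\end{lem}

\begin{proof}
By (A), $\overline{\DP}$ is compact, so $|r|\ge\delta$ on $\DP$ for some
$\delta>0$. Every $S\in\TP$ acting on the same space as $T$ satisfies
\begin{equation}\label{eq:two}
\|Q(S)e\|\le\rho\|r(S)e\|,\qquad\|r(S)\|\ge\delta.
\end{equation}
The first inequality holds because $Q(S)e=(Q/r)(S)\,r(S)e$. For the second, let
$|\lambda|<\delta$. Then $r-\lambda$ has no zeros in $\DP$, so $r(S)-\lambda I$
is invertible. The spectrum of $r(S)$, being nonempty, must therefore contain a
point of modulus at least $\delta$.

Both inequalities in \eqref{eq:two} survive norm limits, so by (B) they hold for
$T$. In particular $r(T)\ne0$. Since $r(T)q(T)e_s=q(T)r(T)e_s$ for all
$q\in\CC[z]$ and $e$ is cyclic, it follows that $r(T)e\ne0$. Hence
$\|Q(T)e\|\le\rho\|r(T)e\|<\|r(T)e\|$.
\end{proof}

\begin{lem}\label{lem:lurk}
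If $|Q|^2\preceq|rI|^2$, then $F=Q/r$ has a realization \eqref{eq:real} on $\DP$
with a contractive matrix
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$.
\end{lem}

\begin{proof}
By the definition of $\cC_\beta$,
$$|rI|^2-|Q|^2=|G|^2+\sum_{s=1}^\nu\big(|h_s|^2-|\bP h_s|^2\big)$$
for some matrix polynomials $G,h_1,\ldots,h_\nu$. Take $n=(\nu,\ldots,\nu)$, so
that $\bP_n=\bP\otimes I_\nu$. Put $H=\sum_sh_s\otimes u_s$, where
$u_1,\ldots,u_\nu$ are the columns of $I_\nu$. The identity then reads
$$|U|^2=|W|^2,\qquad\text{where}\quad
U=\begin{bmatrix}\bP_nH\\rI\end{bmatrix}=\sum_\mu U_\mu z^\mu,\quad
W=\begin{bmatrix}H\\Q\\G\end{bmatrix}=\sum_\mu W_\mu z^\mu.$$
Comparing the coefficients of $\bar z^\lambda z^\mu$, we get
$U_\lambda^*U_\mu=W_\lambda^*W_\mu$. So the map
$\sum U_\mu x_\mu\mapsto\sum W_\mu x_\mu$, where $x_\mu\in\CC^\beta$, is a
well-defined isometry. Extend it by zero on the orthogonal complement of its
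domain, and delete the rows that correspond to $G$. This leaves a contractive
matrix with
$$\begin{bmatrix}A&B\\C&D\end{bmatrix}
\begin{bmatrix}\bP_nH\\rI\end{bmatrix}=\begin{bmatrix}H\\Q\end{bmatrix}.$$
On $\DP$ we have $\|A\bP_n\|<1$, so the first row gives $H=r(I-A\bP_n)^{-1}B$.
Substitute this into the second row and divide by $r$.
\end{proof}

We can now prove \cite[Theorem 3.4]{GKVVW}.

\begin{thm}\label{thm:main}
Let $\bP=\bigoplus_{i=1}^k\bP_i$ satisfy {\rm(A)} and {\rm(B)}. If a rational
$\alpha\times\beta$ matrix function $F$ is regular on $\overline{\DP}$ and
$\|F\|_{\mathcal A,\bP}<1$, then
$$F(z)=D+C\bP(z)_n(I-A\bP(z)_n)^{-1}B$$
for some $n\in\mathbb Z_+^k$ and some contractive matrix
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ with
$\sum_in_im_i+\alpha$ rows and $\sum_in_i\ell_i+\beta$ columns.
\end{thm}

\begin{proof}
Write $F=Q/r$, where $r$ is the product of the reduced denominators of the
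entries of $F$. By regularity, $r$ has no zeros on $\overline{\DP}$. Lemma
\ref{lem:strict} allows us to apply Theorem \ref{thm:pos} with $R=rI$. Thus
$|Q|^2\preceq|rI|^2$, and Lemma \ref{lem:lurk} gives the formula on the open set
$\DP$, hence as an identity of rational functions.
\end{proof}

\begin{rem}
Taylor's calculus appears only because it is part of the definition of the Agler
norm. What we took from it is that $q(S)$ is invertible when $S\in\TP$ and the
polynomial $q$ has no zeros in $\DP$, and that $(Q/r)(S)=Q(S)r(S)^{-1}$. The
latter formula can serve as a definition, and the former fact is elementary.
Indeed, let $\chi$ be a character of the unital commutative Banach algebra
generated by $S$, and let $\zeta=(\chi(S_1),\ldots,\chi(S_d))$. For unit vectors
$u,v$ we have $|v^*\bP(\zeta)u|=|\chi((v^*\bP u)(S))|\le\|\bP(S)\|<1$. So
$\zeta\in\DP$ and $\chi(q(S))=q(\zeta)\ne0$. As $\chi$ was arbitrary, $q(S)$ is
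invertible.
\end{rem}

\section{Determinantal Representations of Stable Polynomials}\label{sec:Det}

A polynomial $p$ is \emph{strongly stable} on $\DP$ if it does not vanish
anywhere on $\overline{\DP}$. In \cite{GKVVW} the next theorem is obtained by
first proving that $1/p$ has finite Agler norm. Here we apply the preceding
results to the numerator $Q=0$ instead.

\begin{thm}\label{thm:det}
Let $\bP$ satisfy {\rm(A)} and {\rm(B)}. Every polynomial $p$ that is strongly
stable on $\DP$ divides $\det(I-K\bP(z)_n)$ for some $n\in\mathbb Z_+^k$ and
some contractive matrix $K$.
\end{thm}

\begin{proof}
Lemma \ref{lem:strict} and Theorem \ref{thm:pos}, with $\beta=1$, $Q=0$, and
$R=r=p$, give $\epsilon>0$ such that
\begin{equation}\label{eq:lower}
\epsilon^2\preceq|p|^2.
\end{equation}
By Lemma \ref{lem:lurk}, $\epsilon/p$ has a contractive realization
\eqref{eq:real}. By Cramer's rule its product with $\det(I-A\bP(z)_n)$ is a
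polynomial, so we may take $K=A$.
\end{proof}

\begin{rem}
The uniform bound that we avoided now comes out as a consequence. In the
identity expressing \eqref{eq:lower}, replace each $\bar z^\lambda z^\mu$ by
$T^{*\lambda}T^\mu$, where $T\in\TP$. This gives $p(T)^*p(T)\ge\epsilon^2I$, and
hence $\|1/p\|_{\mathcal A,\bP}\le1/\epsilon$.
\end{rem}

\end{document}
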